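\documentclass[pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Single-valley order at tunable momentum for interacting bosons\\ in shaken 2D optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interacting bosons in a 2D lattice whose band has two minima, or valleys, at momenta $\pm k_0$. Such a band, with $k_0$ set by the drive, arises when a square optical lattice is shaken along a diagonal. First-order perturbation theory predicts that all atoms choose the same valley, but it requires an interaction that vanishes as the lattice grows. We prove that almost all atoms choose the same valley at fixed interaction $U$ in arbitrarily large lattices. The result holds for every real finite-range hopping with two quadratic minima and $4k_0$ not a reciprocal lattice vector, at any filling, at zero and low temperature, and in a weak external potential. The allowed $U$ grows linearly at large filling, which is optimal. The choice of valley persists for a time exponential in the linear size of the lattice. The proof is a variational Peierls argument that needs no spectral gap and is unaffected by the sign problem.
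\end{abstract}

\maketitle

\section{INTRODUCTION}

Periodic driving has become a standard way to shape the bands of optical lattices \cite{eckardt05,eckardt17}. It can move the band minimum away from the center of the Brillouin zone and split it into two valleys related by time reversal. Bosons in such a band may then break time-reversal symmetry by collecting in one of them.

Di Liberto, Tieleman, Branchina, and Morais Smith \cite{source} showed that a nonseparable square lattice, shaken along a diagonal, has two valleys $\pm k_0$ that move from $(0,0)$ to $(\pi,\pi)$ as the drive is increased. From first-order degenerate perturbation theory they concluded that the ground state is a superposition of two states, with all atoms at $k_0$ or all at $-k_0$, as for spin-orbit-coupled bosons \cite{stanescu}. That calculation needs the interaction to be small on the scale of the single-particle level spacing, which closes as the lattice grows.

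Valley selection and valley domains have been observed in triangular lattices \cite{struck,ozawa} and in lattices shaken near an interband resonance \cite{parker}, where the thermal melting of the order has also been measured \cite{yu}. The theory rests on mean-field, renormalization-group, and numerical methods \cite{zheng,janzen,zaletel,yithomas}. We know of no published proof of this order in the thermodynamic limit. The gas is expected to be gapless, its hopping is frustrated, its momentum is generally incommensurate, and its domain walls carry vortices \cite{schenck}. The recently announced proofs of Bose-Einstein condensation \cite{openai} concern the 3D hard-sphere gas, which has a single valley.

The closest rigorous work is that of Yin and Lucas \cite{yinlucas}. They proved discrete symmetry breaking and exponentially long lifetimes in gapless magnets, by comparing a state that contains a domain wall with a flipped state. They perturb a commuting Hamiltonian and flip a domain with a unitary symmetry, and they name superfluids as an open direction. For classical XY models, discrete order has been proved by reflection positivity \cite{bck} and by surgery on thick contours \cite{crawford}.

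Here we prove single-valley order for the model of Ref.~\cite{source} and for general two-valley bands. We borrow the variational comparison from Ref.~\cite{yinlucas} and the idea of contour surgery from Ref.~\cite{crawford}. The main additional difficulty is that time reversal is antiunitary, so that it cannot be applied to one part of an entangled state. We measure the phase around a domain wall, separate the two sides, reverse one of them, and fill the gap with a state of low energy.

The model is defined in Sec.~II and the result is stated in Sec.~III. Sections IV to VI contain the proof. In Sec.~VII we show that the conditions on $U$ and $k_0$ cannot be dropped. Section VIII discusses measurements, and Sec.~IX concludes.

\section{THE MODEL}

On the torus $(\mathbb Z/L\mathbb Z)^2$ we consider
\be
H=K+\frac U2\sum_x n_x(n_x-1)-U\nu N+\sum_xV_xn_x ,\qquad K=\sum_kE(k)\,a_k^\dag a_k .
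\label{H}
\ee
The chemical potential is $U\nu$, and $\nu$ will turn out to be the filling up to a small relative error. The potential $V_x$ is real and may be zero. The hopping is real and of finite range, so $E$ is an even trigonometric polynomial. We set $\min E=0$, take the bandwidth as the unit of energy, and put $\hbar=k_B=1$. We assume that $E$ vanishes only at $\pm k_0$, with positive definite Hessian, and that
\be
4k_0\notin2\pi\mathbb Z^2 .
\label{nonres}
\ee
Time reversal is complex conjugation in the occupation basis. It leaves $H$ invariant and sends $k$ to $-k$.

For the shaken square lattice, the effective band is, up to a constant \cite{source},
\be
\begin{split}
E(k)={}&-2tJ_0(K_0)(\cos k_1+\cos k_2)+2t'J_0(2K_0)\cos(k_1+k_2)\\
&+2t'\cos(k_1-k_2)+2t''J_0(2K_0)(\cos2k_1+\cos2k_2).
\end{split}
\label{band}
\ee
The amplitudes tabulated there for depths of two, three, and four recoil energies obey $-t'>2t''>0$. Near the zero $K_0\simeq2.4048$ of the Bessel function $J_0$, the combination $\tilde t=(t'+2t'')J_0(2K_0)$ is positive. The tunable window is $|tJ_0(K_0)|<2\tilde t$. Inside it, put $\cos\kappa=tJ_0(K_0)/2\tilde t$ and $p_\pm=(k_1\pm k_2)/2$. Completing the square gives
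\be
E-\min E=4\tilde t\,(\cos p_+-\cos\kappa\cos p_-)^2
+4\left[|t'|+\tilde t\cos^2\kappa-2t''J_0(2K_0)\cos2p_+\right]\sin^2p_- .
\ee
The square bracket is positive. Our assumptions therefore hold, with $k_0=(\kappa,\kappa)$, throughout the window except at the point $J_0(K_0)=0$, where $\kappa=\pi/2$. They also hold for the triangular lattice with inverted hopping \cite{struck}, for which $k_0=(2\pi/3,2\pi/3)$ in suitable lattice coordinates.

\section{TUNABLE SINGLE-VALLEY PHASE}

Let $\rho$ be the Gibbs state of $H$ at temperature $T$, or any ground state if $T=0$. Put $g=\min(1,U\nu)$, so that $g^{-1/2}$ is the scale of the healing length. For a small $\eps>0$, let $N_\pm$ count the atoms with $|k\mp k_0|\le\eps\sqrt g$. The valley polarization is $M=(N_+-N_-)/\nu L^2$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix the band $E$, a number $\nu_0>0$, and a sufficiently small $\eps>0$. There is $\gamma>0$ with the following property. If}
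\be
\nu\ge\nu_0,\qquad 0<U\le\gamma\nu,\qquad 0\le T\le\frac{\gamma\nu g}{\ln(2+\nu)},\qquad |V_x|\le\gamma g ,
\label{range}
\ee
\emph{then, for some $\lambda>0$ independent of $L$ and for all sufficiently large $L$:}
\begin{itemize}
\item[(a)] \emph{With probability at least $1-\eps$ in the state $\rho$,}
\be
|N-\nu L^2|\le\eps\nu L^2\qquad\mbox{\emph{and}}\qquad \max(N_+,N_-)\ge(1-\eps)N .
\ee
\item[(b)] \emph{The operator $M(\tau)=e^{iH\tau}Me^{-iH\tau}$ obeys $\av{[M(\tau)-M]^2}\le\eps$ for all $|\tau|\le e^{\lambda L}$.}
\item[(c)] \emph{The two lowest eigenvalues of $H$, counted with multiplicity, differ by at most $2e^{-\lambda L}$.}
\end{itemize}

In a Gibbs state or a real ground state the two valleys are equally likely, so (a) expresses spontaneous breaking of time reversal. For the band (\ref{band}), the occupied disc follows $\pm(\kappa,\kappa)$ as $K_0$ is varied. Parts (a) and (c) are the form in which the two-state picture of Ref.~\cite{source} survives at fixed $U$.

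We use the following conventions in the proof. For an operator $A$, $|A|^2$ means $A^\dag A$. Constants $C$ depend only on $E$ and $\nu_0$, and further dependence is shown by a subscript. Auxiliary parameters $\delta,R,\ell,\theta$ will be chosen in this order, followed by $\gamma$ and finally $L$. The symbol $o(1)$ denotes a quantity that tends to zero with $\gamma$ at fixed auxiliary parameters, uniformly in the range (\ref{range}). The number $\eta>0$ may be chosen freely each time it appears.

\section{LOCAL ENERGY}

\subsection{Cells}

A \emph{stencil} is a linear form $D(f)=\sum_xD_xf_x$ with finitely many nonzero real coefficients. For a $3\times3$ window $w$ of sites, let $P_w$ be the orthogonal projection of $\mathbb C^w$ onto the span of $e^{\pm ik_0x}$. It is real. The translation-invariant operator $\sum_w(1-P_w)$ has a nonnegative symbol $E_1(k)$ that vanishes at $\pm k_0$. Hence $E-E_1/C\ge0$ for some $C$.

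By Scheiderer's theorem, every nonnegative trigonometric polynomial in two variables is a finite sum of squared moduli of trigonometric polynomials \cite{scheiderer}. Apply this to $E-E_1/C$. Averaging over $k\to-k$ replaces each square by two squares with real coefficients. We obtain a family of stencils, the translates of finitely many, such that
\be
K=\sum_D|D(a)|^2,\qquad D(e^{\pm ik_0x})=0,\qquad \|(1-P_w)f\|^2\le C\sum_{D\subset w}|D(f)|^2 .
\label{sos}
\ee

Let $r_0\ge3$ be an integer exceeding all stencil diameters. Put $r=r_0\lceil g^{-1/2}\rceil$ and $N_0=\nu r^2$. Equation (\ref{range}) gives
\be
1\le gr^2\le C,\qquad N_0^{-1}\le\min(U,\gamma^{1/2}).
\label{scales}
\ee
For large $L$, cut the torus into a grid of $\ell\cL\times\ell\cL$ rectangular \emph{cells} $c$ with sides $r$ or $r+1$, where $\cL=\lfloor L/\ell r\rfloor$. Distances between cells are measured in the maximum norm on this grid. We write $\hat c$ for the union of the cells within distance 1 of $c$, and $Q_c$ for those within distance 10.

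We call $U\nu\le1$ the \emph{weak} case and $U\nu>1$ the \emph{strong} case. Define
\be
v_x=\tfrac U2\left[n_x(n_x-1)-2\nu n_x+\nu^2\right]\ \ \mbox{(weak)},\qquad
v_x=\tfrac U2\left(n_x-\nu-\tfrac12\right)^2\ \ \mbox{(strong)}.
\label{v}
\ee
The second expression exceeds the first by the constant $\frac U2(\nu+\frac14)$. Assign each stencil to a cell that it meets, and let $K_c$ be the corresponding part of $K$. The cell energy is
\be
h_c=\frac1\nu\Big(K_c+\sum_{x\in c}v_x\Big)+\epsilon_0 .
\ee
It is real and supported in $\hat c$, and $H=\nu\sum_ch_c+\sum_xV_xn_x+{\rm const}$.

\subsection{Positivity}

We claim that the constant $\epsilon_0=o(1)$, $\epsilon_0\geq0$, can be chosen so that
\be
Ch_c\ge\frac{K_c}\nu+\Big(\frac{N_c}{\nu|c|}-1\Big)^2+\gamma^{1/4}.
\label{pos}
\ee
Here $N_c$ is the particle number of the cell and $|c|$ its number of sites. The last term is obtained by enlarging $\epsilon_0$.

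Suppose first that $\nu\ge\gamma^{-1/4}$, which includes the strong case. Apply the Cauchy-Schwarz inequality to the second form in Eq.~(\ref{v}) and use $U\nu|c|\ge1$. This gives the claim. In the weak case, passing between the two forms costs $CUr^2\le C/\nu=o(1)$.

If $\nu<\gamma^{-1/4}$, then $U\le\gamma^{3/4}$ and $r\ge\gamma^{-1/4}$. Following the box method of Ref.~\cite{ly}, fix a large integer $b$ and divide $c$ into rectangles $\Omega$ with sides between $b$ and $2b$. Let $K_\Omega$ contain the stencils inside $\Omega$. For small $U$ and any number $n$ of particles in $\Omega$,
\be
\frac12K_\Omega+\frac U2\sum_{x\in\Omega}n_x(n_x-1)\ge\frac U2\Big(1-\frac Cb\Big)\frac{n(n-1)}{|\Omega|}.
\label{box}
\ee
For $n\ge b|\Omega|$ this follows from $\sum n_x^2\ge n^2/|\Omega|$. For the finitely many remaining $n\ge2$, write the left side as a sum over pairs of $(K_\Omega^{(i)}+K_\Omega^{(j)})/2(n-1)+U\delta_{x_ix_j}$. By Eq.~(\ref{sos}), the symmetric zero modes of the kinetic part are
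\[
f(x,y)=\alpha_+e^{ik_0(x+y)}+\alpha_-e^{-ik_0(x+y)}+\sqrt2\,\alpha_0\cos k_0(x-y).
\]
By Eq.~(\ref{nonres}), the averages of $e^{2ik_0x}$ and $e^{4ik_0x}$ over $\Omega$ are $O(1/b)$. Therefore
\[
\frac{\sum_x|f(x,x)|^2}{\|f\|^2}=\frac{1+O(1/b)}{|\Omega|}\,
\frac{|\alpha_+|^2+|\alpha_-|^2+2|\alpha_0|^2}{|\alpha_+|^2+|\alpha_-|^2+|\alpha_0|^2}.
\]
First-order perturbation theory, applied to finitely many fixed matrices, now gives Eq.~(\ref{box}).

With $y=n/\nu|\Omega|$, Eq.~(\ref{box}) implies $\frac12K_\Omega+\sum_\Omega v_x\ge\frac12U\nu^2|\Omega|\,[\frac12(y-1)^2-C/b]$. We sum over $\Omega$ and use convexity. Since $b$ is arbitrary, Eq.~(\ref{pos}) follows.

\subsection{Valley amplitudes}

Let $k_L$ be a momentum of the torus closest to $k_0$, and put $\varphi_\pm(x)=e^{\pm ik_Lx}$. We take $L\ge r/\gamma$, so that $|D(\varphi_\pm)|\le C\gamma/r$. Define annihilation operators $A_c^\pm$ by requiring that
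\[
\tilde a_x=\sqrt\nu\,[A_c^+\varphi_+(x)+A_c^-\varphi_-(x)]
\]
be the orthogonal projection of the vector $(a_x)_{x\in c}$ onto the span of $\varphi_\pm$. The commutators between these operators and their adjoints are $O(1/N_0)$. The polarization of the cell is
\[
m_c=X_c^+-X_c^-,\qquad X_c^\pm=|A_c^\pm|^2\le CN_c/N_0 .
\]

Let $Q$ be any of the patches $Q_{c_0}$, and let $h_Q$ be the sum of its cell energies. For cells $c,c'$ in $Q$, with $\tilde a$ defined from $c$,
\be
\frac1{N_0}\sum_{x\in Q}|a_x-\tilde a_x|^2\le Ch_Q,\qquad |A_c^\pm-A_{c'}^\pm|^2\le Ch_Q .
\label{poinc}
\ee
It suffices to treat a one-body wave function $f$. Two adjacent windows share six sites, on which $e^{\pm ik_0x}$ are linearly independent. The two coefficients of $P_wf$ thus change between adjacent windows by at most $C$ times the sum of the two residuals in Eq.~(\ref{sos}). Apply the discrete Poincar\'e inequality to these coefficients. The squared distance of $f|_Q$ from the span of $e^{\pm ik_0x}$ is then at most $Cr^2\sum_{D\subset Q}|D(f)|^2$. Replacing $k_0$ by $k_L$ adds $C\gamma^2\|f|_Q\|^2$. On the span of $\varphi_\pm$, the norms over $c$, $c'$, and $Q$ are comparable, so the coefficients of either cell may be used instead of those of $Q$. Second quantization and Eq.~(\ref{pos}) give Eq.~(\ref{poinc}).

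\subsection{States of low energy}

A patch of low energy is almost fully polarized. Precisely, in every state,
\be
\big\langle(|m_c|-1)^2+(X_c^++X_c^--1)^2+(m_c-m_{c'})^2\big\rangle\le\eta+C_\eta\av{h_Q}.
\label{local}
\ee
The left side is at most $C(1+\av{h_Q})$ by Eq.~(\ref{pos}). It is therefore enough to show that it tends to zero along every sequence of parameters and vectors $\Psi$ with $\av{h_Q}\to0$.

Along such a sequence $\gamma\to0$, and the sectors with more than $2\nu|Q|$ particles in $Q$ contribute a vanishing amount. We discard them. In the remaining sectors the $A^\pm$ are uniformly bounded, and their commutators with their adjoints tend to zero. From $\sum_cv_x\le\nu h_c$ and Eq.~(\ref{pos}),
\be
\av{N_c}=[1+o(1)]\nu|c|,\qquad \sum_{x\in c}\|a_x^2\Psi\|^2\le[1+o(1)]\nu^2|c| ,
\label{mom}
\ee
where $o(1)$ refers to the sequence. Both relations remain true with $\tilde a$ in place of $a$. For the first, use Eq.~(\ref{poinc}). For the second, use
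\[
\|a_x^2\Psi\|^2\ge\|\tilde a_x^2\Psi\|^2-2\|(a_x+\tilde a_x)^\dag\tilde a_x^2\Psi\|\,\|(a_x-\tilde a_x)\Psi\| .
\]
The squares of the two factors in the last term sum over $x$ to at most $C\nu^2(N_0+|c|)\le C\nu^3|c|$ and to $o(\nu|c|)$, respectively.

It follows that the average over $x\in c$ of $\|(|\tilde a_x|^2/\nu-1)\Psi\|^2$ tends to zero. Now
\[
|\tilde a_x|^2/\nu-1=(X_c^++X_c^--1)+A_c^{-\dag}A_c^+\varphi_+^2+A_c^{+\dag}A_c^-\varphi_-^2 .
\]
By Eq.~(\ref{nonres}), the functions $1,\varphi_+^2,\varphi_-^2$ are linearly independent on each window, uniformly in its position. Each of the three coefficients, applied to $\Psi$, must therefore tend to zero. In particular $X_c^+X_c^-\Psi\to0$. Up to vanishing commutators,
\[
m_c^2-1=(X_c^++X_c^-+1)(X_c^++X_c^--1)-4X_c^+X_c^- ,
\]
so $(m_c^2-1)\Psi\to0$, and hence $(|m_c|-1)\Psi\to0$. Finally, $A_c^\pm-A_{c'}^\pm$ and their adjoints tend to zero on $\Psi$ by Eq.~(\ref{poinc}), so $(m_c-m_{c'})\Psi\to0$. This proves Eq.~(\ref{local}).

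\section{DOMAIN WALLS}

\subsection{Labels and contours}

Choose a smooth nondecreasing function $q$ with $q(m)+q(-m)=1$ and $q(m)=\theta>0$ for $m\le-1/2$. Measure the commuting operators $m_c$ in the state $\rho$. Then give each cell, independently, a label $s_c=\pm1$ with probability $q(\pm m_c)$. We call $c$ \emph{mislabeled} if $s_cm_c\le-1/2$. For all values of $m_c$,
\be
(m_c-s_c)^2\le C(|m_c|-1)^2+C\,\mathbf 1[c\mbox{ mislabeled}].
\label{label}
\ee

A bond between two cells that share an edge is \emph{broken} if their labels differ. Group the cells into $\cL\times\cL$ \emph{blocks} of $\ell\times\ell$ cells. A block is \emph{rough} if more than $\delta\ell$ broken bonds have an end in it, and \emph{smooth} otherwise. We take $\delta<1/2$.

In a smooth block, all but at most $\delta\ell$ rows and $\delta\ell$ columns are free of broken bonds, including the bonds that leave the block. These rows and columns carry a common label $\bar s$, and at most $\delta^2\ell^2$ cells of the block carry the opposite one. Two smooth blocks that share an edge have a common unbroken row or column, and thus the same $\bar s$.

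The \emph{collar} of a set $\Gamma$ of blocks consists of the other blocks that touch it at an edge or a corner. We call $\Gamma$ a \emph{contour} if its blocks are rough, its collar is smooth, and there is a sign $\vs$ on the blocks outside $\Gamma$ that equals $\bar s$ on the collar and agrees on any two such blocks sharing an edge. A contour need not be connected. Our aim is the Peierls bound
\be
{\rm Prob}(\Gamma\mbox{ is a contour})\le\theta_1^{\,n},\qquad n=|\Gamma|,\qquad\theta_1=2^{10\ell^2}\theta .
\label{peierls}
\ee

Let $d(c)$ be the distance of $c$ from the cells of $\Gamma$, and let $B_j=\{c:d(c)\le j\}$. It contains $|B_j|\le n(\ell+2j)^2$ cells, and at most $4n(\ell+2j)$ cells have $d=j\ge1$. Any two touching cells with $d\ge2$ have the same $\vs$.

Whether $\Gamma$ is a contour depends only on the labels in $B_{\ell+1}$. For large $\ell$ these form at most $2^{10\ell^2n}$ patterns. Fix a pattern that makes $\Gamma$ a contour, and suppose that its probability is $p\ge\theta^n$. We shall reach a contradiction.

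\subsection{Conditioning on a contour}

The state conditioned on the pattern is
\[
\sigma=P\rho P/p,\qquad P=e^G=\prod_{c\in B_{\ell+1}}q(s_cm_c)^{1/2},\qquad p=\Tr\rho P^2 .
\]
For this state we write
\[
\cE_j=\sum_{c\in B_j}\av{h_c}_\sigma,\qquad e_c=\av{h_{Q_c}}_\sigma,\qquad \mu_c={\rm Prob}_\sigma(c\mbox{ mislabeled}).
\]
If $I$ counts the mislabeled cells in $B_{\ell+1}$, then $P^2\le\theta^I$. Thus $\av{\theta^{-I}}_\sigma\le1/p\le\theta^{-n}$, and Jensen's inequality gives
\be
\sum_{c\in B_{\ell+1}}\mu_c\le n .
\label{mu}
\ee

Conditioning also costs little free energy. With $F(\sigma)=\Tr H\sigma-TS(\sigma)$, we claim that
\be
\Phi\equiv[F(\sigma)-F(\rho)]/\nu\le o(1)\,(n+\cE_{\ell+3}).
\label{Phi}
\ee
The state $\sigma'=\rho^{1/2}P^2\rho^{1/2}/p$ has the same nonzero eigenvalues as $\sigma$, and $\sigma'\le\rho/p$. Operator monotonicity of the logarithm gives $F(\sigma')-F(\rho)\le T\ln(1/p)=o(1)\nu n$. At $T=0$ the state $\sigma'$ is itself a ground state. Since $\rho$ commutes with $H$,
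\[
F(\sigma)-F(\sigma')=\Tr H(\sigma-\sigma')=-\av{(\cosh{\rm ad}_G-1)H}_\sigma,\qquad {\rm ad}_G=[G,\,\cdot\,].
\]

Consider one term $h=h_c+\nu^{-1}\sum_{x\in c}V_xn_x$ of $H/\nu$. Only the cells of $\hat c$ matter in $G$, and all operators involved conserve the particle number $N_{\hat c}$. Each $m_i$ is the second quantization of an operator of norm $O(1/N_0)$, and it commutes with the chemical-potential term. In a sector of fixed $N_{\hat c}$, Eq.~(\ref{scales}) therefore gives
\[
\|[m_i,[m_j,h]]\|\le\frac{C(N_{\hat c}+UN_{\hat c}^2)}{\nu N_0^2}\le C\gamma\left(1+N_{\hat c}^2/N_0^2\right).
\]
For $f(m)=\frac12\ln q(\pm m)$, the Fourier representation of $f'$ shows that $\|[f(m_i),A]\|\le C_\theta\|[m_i,A]\|$. Commutators with the different $m_i$, and with functions of them, can be taken in any order. The same bound thus holds for $[G,[G,h]]$, with $C_\theta$ in place of $C$. The relevant part of $G$ has norm at most $C_\theta$, so the bound extends to the series $(\cosh{\rm ad}_G-1)h$. Summing over $d(c)\le\ell+2$ and using Eq.~(\ref{pos}) proves Eq.~(\ref{Phi}).

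\subsection{Removing a contour}

Let $\ell\ge3(R+10)$, and fix an integer $j$ between $\ell/3$ and $2\ell/3$. We build a trial state $\tilde\sigma$ from $\sigma$ in four steps.

\emph{Measurement.} In each cell with $j-R<d(c)\le j$, perform a coherent-state (heterodyne) measurement of $A=A_c^{\vs_c}$. Its outcome $\zeta_c$ satisfies
\be
\EE\big[\zeta_c^{\,l}\,\bar\zeta_c^{\,l'}\av{O}_\zeta\big]=\av{A^lA^{\dag l'}O}_\sigma
\label{het}
\ee
for any observable $O$ outside $B_j$, where $\av{\cdot}_\zeta$ is the conditional state. Then discard $B_j$.

\emph{Reversal.} Replace the conditional state by the product of its marginals on the regions $\vs=+1$ and $\vs=-1$, and apply time reversal to the second factor. The result is a density matrix. Put $z_c=\zeta_c$ where $\vs_c=+1$, and $z_c=\bar\zeta_c$ where $\vs_c=-1$. The two regions do not touch. Hence every real observable supported in a set $\hat c\setminus B_j$ keeps its expectation.

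\emph{Choice of phases.} Draw an angle $\alpha$ uniformly, and put $\vartheta(z)=\min(1,|z|)\,{\rm Arg}(e^{-i\alpha}z)$ with ${\rm Arg}\in(-\pi,\pi]$. In the measured cells define
\[
u_c=\exp\Big[i\alpha+i\,\frac{d(c)-j+R}{R}\,\vartheta(z_c)\Big].
\]
For $d(c)\le j-R$ put $u_c=e^{i\alpha}$. For $d(c)\ge j$ put $u_c=u_{c^*}$, where $c^*$ is a nearest cell of $B_j$. Averaging over the position of the branch cut, a device from the theory of harmonic maps \cite{hkl}, will control the cost of any vortices.

\emph{Filling.} In the weak case, let $\{p_c\}$ be a partition of unity with $p_c\ge0$ supported in $\hat c$. Let $0\le\chi\le1$ vanish on $B_j$ and equal 1 outside $B_{j+1}$. We choose all these functions with Lipschitz constant $C/r$. Put $\xi_x=\sqrt\nu\,\varphi_+(x)\sum_cp_c(x)u_c$. Starting from the vacuum on $B_j$, attenuate each site by mixing it with a vacuum mode, with transmission amplitude $\chi_x$. Then displace it by $(1-\chi_x)\xi_x$. In normally ordered moments this is the substitution
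\be
a_x\to\chi_xa_x+(1-\chi_x)\xi_x .
\label{sub}
\ee

In the strong case, coherent states have too large a number variance. We use a one-site state with amplitudes proportional to $f(\gamma^{1/4}(n_x-\nu))$, where $f$ is a fixed real smooth bump supported in $[-\frac12,\frac12]$. It has $\av{v_x}\le CU\gamma^{-1/2}=o(\nu)$ and $\av{|a_x-\sqrt\nu|^2}\le C(\nu\gamma^{1/2}+\gamma^{-1/2}/\nu)=o(\nu)$. We place it on every site $x$ of each cell $c\in B_j$, rotated to the phase $u_c\varphi_+(x)$, and change nothing outside $B_j$.

The state $\tilde\sigma$ is the average $\EE$ of the result over $\zeta$ and $\alpha$. The cell energies with $d(c)>j+2$ are the same in $\tilde\sigma$ as in $\sigma$.

\subsection{Cost of the trial state}

For $d(c)\le j+2$ we compare the field with the plane wave $\psi_x=\sqrt\nu\,u_c\varphi_+(x)$. Define
\[
\omega_c=\max_{{\rm dist}(c,c')\le2}|u_c-u_{c'}|^2,\qquad
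W_c=\frac1{N_0}\sum_{x\in\hat c\setminus B_j}\av{|a_x-\psi_x|^2},
\]
where the expectation is taken after reversal and before filling, at fixed $\zeta$ and $\alpha$. We claim that
\be
\av{h_c}_{\tilde\sigma}\le o(1)+
\begin{cases}
C\,\EE\omega_c, & d(c)<j,\\[2pt]
C\big(\av{h_c}_\sigma+\EE W_c+\sqrt{\EE W_c}+\sqrt{\EE\omega_c}\,\big), & j\le d(c)\le j+2 .
\end{cases}
\label{cell}
\ee
In the strong case $r=r_0$, and the claim follows from $|D(a)|^2\le2|D(\psi)|^2+C\sum_{x\in\hat c}|a_x-\psi_x|^2$.

In the weak case, write the right side of Eq.~(\ref{sub}) as $\psi+\chi(a-\psi)+(1-\chi)(\xi-\psi)$. The first term contributes $o(1)$ to $K_c/\nu$. The third is $\sqrt\nu\varphi_+$ times a function bounded by $\sqrt{\omega_c}$, with Lipschitz constant $C\sqrt{\omega_c}/r$. It contributes at most $C\omega_c$. In the second, replace $\chi$ on each stencil by its minimum there, which is zero if the stencil meets $B_j$. The error contributes at most $CW_c$. The main part contributes at most $C\av{h_c}_\sigma+o(1)$ after averaging.

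The sites of $B_j$ are in coherent states, so there $\av{v_x}=\frac U2(|\xi_x|^2-\nu)^2\le2U\nu^2\omega_c$. Outside $B_{j+1}$ the interaction energy is unchanged. It remains to treat $d(c)=j+1$. For any one-site state, put $w=a_x-\psi_x$, $y_1^2=\av{|w|^2}/\nu$, and $y_2^2=\av{|w^2|^2}/\nu^2$. We have $2v_x/U={:}(\bar\psi_xw+\psi_xw^\dag+w^\dag w)^2{:}$ and $|\av{w^2}|\le\nu y_1(y_1^2+1/\nu)^{1/2}$. The Cauchy-Schwarz inequality then gives
\be
\Big|\frac{2\av{v_x}}{U\nu^2}-y_2^2\Big|\le\frac12y_2^2+C(y_1^2+y_1).
\label{twosided}
\ee
The substitution (\ref{sub}) raises $y_1$ by at most $\sqrt{\omega_c}$, and $y_2$ by at most $2y_1\sqrt{\omega_c}+\omega_c$. Using Eq.~(\ref{twosided}) before and after filling, and $\omega_c\le4$, we find
\[
\av{v_x}_{\rm after}\le6\av{v_x}_{\rm before}+CU\nu^2\big(y_1^2+y_1+\sqrt{\omega_c}\,\big),
\]
with $y_1$ evaluated before filling. Summing over $x\in c$ and averaging completes the proof of Eq.~(\ref{cell}).

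Next we bound $\omega_c$, which vanishes for $d(c)\le j-R-2$. If the angle between $z$ and $z'$ is $\beta\in[0,\pi]$, the mean square difference of ${\rm Arg}(e^{-i\alpha}z)$ and ${\rm Arg}(e^{-i\alpha}z')$ is $\beta(2\pi-\beta)$. Since $\beta\min(|z|,|z'|)\le\frac\pi2|z-z'|$, the average of $|\vartheta(z)-\vartheta(z')|^2$ over $\alpha$ is at most $C|z-z'|$. The measured cells that enter $\omega_c$ lie within distance 6 of $c$ and have a common $\vs$. For any two of them, Eqs.~(\ref{het}) and (\ref{poinc}) give $\EE|z-z'|^2\le Ce_c$. Therefore
\be
\EE\omega_c\le C(R^{-2}+\sqrt{e_c}\,)\le CR^{-2}+C_Re_c .
\label{omega}
\ee

For $W_c$ we need two bounds:
\be
\EE W_c\le C(1+e_c)\ \ \mbox{always},\qquad
\EE W_c\le\eta+C_\eta(e_c+\mu_{c^*})\ \ \mbox{if }s_{c^*}=\vs_{c^*}.
\label{W}
\ee
The first follows from Eq.~(\ref{pos}). For the second, take $\vs_{c^*}=+1$. The other sign is identical after undoing the reversal and exchanging the valleys. With $z=z_{c^*}$ we have $|u_c-z|\le C\big||z|^2-1\big|$. Equations (\ref{het}) and (\ref{poinc}) then give
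\[
\EE W_c\le C\big\langle(X_{c^*}^+-1)^2+X_{c^*}^-\big\rangle_\sigma+Ce_c ,
\]
where commutator terms of order $1/N_0$ are absorbed in $e_c$. Now $2(X^+-1)$ and $2X^-$ are the sum and the difference of $X^++X^--1$ and $m-1$. Equations (\ref{local}) and (\ref{label}), together with $X^-\le\eta+(X^-)^2/\eta$, finish the proof of Eq.~(\ref{W}).

Finally we bound the loss of entropy. Let $B=B_{j+1}$, and let $B'$ be its complement. Entropy is concave, subadditive, and invariant under time reversal. Moreover, a measurement on $B$ cannot lower the conditional entropy of $B'$, by strong subadditivity \cite{lr}. Hence $S(\tilde\sigma_{B'})\ge\EE S(\sigma_{\zeta,B'})\ge S(\sigma)-S(\sigma_B)$. The triangle inequality for entropy gives
\[
S(\sigma)-S(\tilde\sigma)\le S(\sigma_B)+S(\tilde\sigma_B).
\]
In either state, a cell holds on average at most $CN_0(1+\av{h_c}_\sigma)$ particles. A site of mean occupation $y$ has entropy at most $1+\ln(1+y)$. By Eqs.~(\ref{range}) and (\ref{scales}), the entropy term and the potential $V$ together raise $F/\nu$ by at most $C\gamma(|B|+\cE_{j+1})$.

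\subsection{Probability of a contour}

The variational principle requires $F(\tilde\sigma)\ge F(\rho)$. We insert the bounds above, with $\eta=R^{-2}$. Each cell with $d=j$ serves as $c^*$ for at most 25 of the cells in Eq.~(\ref{cell}). For small $\gamma$ we obtain
\be
\tfrac12\cE_{j+2}\le\Phi+o(1)|B_{j+2}|
+\!\!\sum_{j-R-2<d(c)\le j+2}\!\!\Big(\frac C{R^2}+C_Re_c\Big)
+\sum_{d(c)=j}\Big(\frac CR+C_R\mu_c+C\,\mathbf 1[s_c\ne\vs_c]\Big).
\label{fine}
\ee
A simpler trial state omits the measurement and the reversal and has $u_c=1$ everywhere. It can be used for every $j$ and every initial state, and the same estimates give
\be
\tfrac12\cE_{j+2}\le\Phi+o(1)|B_{j+2}|+C\sum_{j\le d(c)\le j+3}\big(1+\av{h_c}_\sigma\big).
\label{crude}
\ee

We first apply the hole-filling method \cite{widman} to Eq.~(\ref{crude}). For $i=j-1\ge2\ell$ it yields
\[
\cE_i\le\frac C{C+1}\,\cE_{i+4}+Cni+o(1)ni^2+2\Phi .
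\]
The sequence $\cE_i$ is bounded, because the torus is finite. Iterating and using Eq.~(\ref{Phi}) gives $\cE_{2\ell}\le Cn\ell+o(1)(n+\cE_{2\ell})$. For small $\gamma$, therefore,
\be
\cE_{2\ell}\le Cn\ell,\qquad\Phi=o(1)\,n ,
\label{apriori}
\ee
with $C$ independent of the auxiliary parameters.

Now average Eq.~(\ref{fine}) over $\ell/3\le j\le2\ell/3$. A given cell enters the first sum for at most $R+4$ values of $j$, and the second for at most one. All these cells lie in the collar, which has at most $8n$ blocks and at most $8n\delta^2\ell^2$ cells with $s_c\ne\vs_c$. Equations (\ref{mu}) and (\ref{apriori}) give
\be
\cE_{11}\le Cn\ell\,(R^{-1}+\delta^2)+C_Rn .
\label{upper}
\ee

On the other hand, a broken bond $cc'$ in $B_1$ satisfies
\[
4\le3\left[(m_c-s_c)^2+(m_c-m_{c'})^2+(m_{c'}-s_{c'})^2\right].
\]
By Eqs.~(\ref{local}) and (\ref{label}), this implies $1\le C(e_c+\mu_c+\mu_{c'})$. There are at least $n\delta\ell/2$ such bonds, so $n\delta\ell\le C(\cE_{11}+n)$. Comparison with Eq.~(\ref{upper}) gives
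\[
\delta\le C(R^{-1}+\delta^2)+C_R/\ell .
\]
This is false if $\delta$ is small, $R=\lceil\delta^{-2}\rceil$, and $\ell$ is large. With these choices, Eq.~(\ref{peierls}) holds for any $\theta$ once $\gamma$ is small enough, uniformly in $\Gamma$.

\subsection{Counting contours}

Split the rough blocks into components $\Gamma_i$, connected through edges or corners. A component is \emph{small} if its bounding rectangle $\cR_i$ has both sides at most $\cL/2$, and \emph{large} otherwise. Put $\bar s=1$ on rough blocks.

Consider the bonds between blocks that have an end in $\Gamma_i$ and across which $\bar s$ changes. Every $2\times2$ square of blocks contains an even number of them. Indeed, if the square meets $\Gamma_i$, then all its rough blocks belong to $\Gamma_i$, and $\bar s$ never changes between two smooth blocks. For small $\Gamma_i$ there is thus a sign $s^{(i)}$, equal to 1 outside $\cR_i$, that changes across exactly these bonds. It is constant on any other component together with its collar.

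Call a component \emph{external} if this constant is 1 for all other small $\Gamma_i$. Large components are external. The rectangle of any nonexternal component lies strictly inside another rectangle, and hence inside that of a small external component.

Take any nonempty family of external components that includes all the large ones. Its union is a contour, with $\vs=\bar s\prod s^{(i)}$ and the product taken over the components outside the family. Equation (\ref{peierls}) therefore applies to it. At most $64^n$ connected sets of $n$ blocks contain a given block. For small $\theta$ and large $\cL$, summing over families gives
\[
{\rm Prob}(\mbox{some component is large})\le\exp\Big[\cL^2\sum_{n>\cL/2}(64\theta_1)^n\Big]-1\le e^{-\cL}.
\]
If no component is large, let $\mathcal V$ be the sum of $|\cR_i|$ over the external ones. We have $|\cR_i|\le\min(|\Gamma_i|^2,\cL|\Gamma_i|)$. Expanding $e^{\mathcal V/\cL}=\prod_i[1+(e^{|\cR_i|/\cL}-1)]$ into a sum over families gives
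\[
\EE\big[e^{\mathcal V/\cL};\ \mbox{no large component}\big]\le\exp\Big[\cL\sum_{n\ge1}n^2(64e\theta_1)^n\Big]\le e^{\delta\cL}.
\]
Outside the external rectangles, all blocks are smooth and have the same $\bar s$. Markov's inequality now yields
\be
{\rm Prob}\big(\mbox{all but a fraction $3\delta$ of the cells have the same label}\big)\ge1-2e^{-\delta\cL}.
\label{order}
\ee

\section{MOMENTUM DISTRIBUTION}

We return to the state $\rho$. Apply Eq.~(\ref{crude}) to it, with $\Phi=0$ and $j$ larger than the diameter of the torus. The average of $\av{h_c}$ over all cells is then $o(1)$. By Eq.~(\ref{pos}),
\be
\av{(N/\nu L^2-1)^2}=o(1),\qquad\av K=o(\nu L^2/r^2).
\label{global}
\ee
Let $\Pi_\pm$ project onto the momenta with $|k\mp k_0|\le\eta/r$, where $\eta\le\eps$. Put $\Pi=\Pi_++\Pi_-$, and let $N^\perp$ count the atoms outside these two discs. There $E\ge\eta^2/Cr^2$, so Eq.~(\ref{global}) gives $\av{N^\perp}=o(\nu L^2)$ and $\av{NN^\perp}=o(\nu^2L^4)$.

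We compare $M$ with $\bar m=L^{-2}\sum_c|c|\,m_c$. The difference $\nu L^2(M-\bar m)$ is the second quantization $\hat O$ of a one-body operator $O$ with $\|O\|\le C$. By the Poincar\'e inequality, a function $f_\pm$ in the range of $\Pi_\pm$ lies within $C\eta\|f_\pm\|$ of a function that is a multiple of $\varphi_\pm$ on each cell. On sums of two such cellwise functions, the one-body form of $\nu L^2\bar m$ is exactly the difference of their squared norms. Hence $\|\Pi O\Pi\|\le C\eta$.

Write $O=\Pi O\Pi+O(1-\Pi)+(1-\Pi)O\Pi$. Any one-body operator $A$ satisfies $|\hat A|^2\le N\,\widehat{A^\dag A}$. Apply this to the first two terms and to the adjoint of the third. Passing to the adjoint costs a commutator bounded by $CN$. The result is $\hat O^2\le C(\eta^2N^2+NN^\perp+N)$, and so
\[
\av{(M-\bar m)^2}\le C\eta^2+o(1).
\]

Let $s_*=\pm1$ be the majority label, with ties resolved in favor of $+1$. Let $\Xi$ be its conditional expectation given the values of all $m_c$, regarded as an operator. A cell is mislabeled with probability at most $\theta$. Equations (\ref{local}), (\ref{label}), and (\ref{order}) therefore give $\EE(s_*-\bar m)^2\le C(\delta+\theta+\eta)+o(1)$. It follows that, for any prescribed $\eps'>0$, the parameters can be chosen so that
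\be
\av{M^2}\ge1-\eps',\qquad\av{(M-\Xi)^2}\le\eps' .
\label{M}
\ee
The operators $N$ and $M$ commute, and $|M|\le N/\nu L^2$. By Eqs.~(\ref{global}) and (\ref{M}), the nonnegative quantity $(N/\nu L^2)^2-M^2$ has arbitrarily small mean. Markov's inequality proves part (a).

For part (b), write $\|A\|_\rho^2=\av{A^\dag A}$. Since $\rho$ is stationary,
\be
\|M(\tau)-M\|_\rho\le2\|M-\Xi\|_\rho+|\tau|\,\|[H,\Xi]\|_\rho .
\label{time}
\ee
Consider again a term $h$ of $H/\nu$ supported in $\hat c$. The nine labels in $\hat c$ can affect $s_*$ only if the other labels sum to at most 9 in modulus. Let $Y$ be the conditional probability of this event, given all $m_{c'}$. It acts outside $\hat c$, and $\av Y\le2e^{-\delta\cL}$ by Eq.~(\ref{order}).

The operator $\Xi$ is thus a sum of two functions of the $m_{c'}$. One acts outside $\hat c$, and the other is bounded in modulus by $2Y$. In the joint eigenspaces of $N$ and $Y$ we find
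\[
\|[h,\Xi]\|_\rho^2\le C_{U,\nu}\av{Y^2(1+N)^4}\le C_{U,\nu}\av Y^{1/2}\av{(1+N)^8}^{1/2}.
\]
The last moment grows at most polynomially in $L$. Indeed, $H\ge UN^2/4L^2-C_{U,\nu}L^2$, the $N$-particle sector has dimension at most $2^{N+L^2}$, and the vacuum has energy zero. Summing over $c$ shows that $\|[H,\Xi]\|_\rho$ is exponentially small in $L$. Equations (\ref{M}) and (\ref{time}) then give part (b).

For part (c), take a real ground state $\Psi$ of energy $E_0$. The matrix of $M$ is purely imaginary, so $M\Psi$ is orthogonal to $\Psi$. Also $\|M\Psi\|^2\ge1/2$ by Eq.~(\ref{M}). Part (b) states that $\|(e^{i(H-E_0)\tau}-1)M\Psi\|^2\le\eps$ for $0\le\tau\le e^{\lambda L}$. If the gap exceeded $2e^{-\lambda L}$, the average of the left side over this interval would be at least $\|M\Psi\|^2>\eps$. This completes the proof of the theorem.

\section{PHASE DIAGRAM}

The theorem places the single-valley phase in a wedge $0<U\le\gamma\nu$. We now show that two of its hypotheses are necessary. In this section $V=0$.

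First, the linear growth of the allowed interaction cannot be improved. Let $T=0$, let $n=\nu+\frac12$ be an integer, and suppose that $U\ge n$. Comparison with the state having $n$ atoms on every site shows that the site average of $\av{(n_x-n)^2}$ is at most $2n/U$. For $x\ne y$, the operator $a_x^\dag a_y$ has no matrix elements within the subspace $n_x=n$. Therefore
\[
|\av{a_x^\dag a_y}|\le2\av{(n_x-n)^2}^{1/2}\av{(n_x+1)(n_y+1)}^{1/2}.
\]
Averaging over translations gives, for every nonzero lattice vector $y$,
\[
\Big|L^{-2}\sum_k\cos(k\cdot y)\av{a_k^\dag a_k}\Big|\le C\nu\sqrt{\nu/U}.
\]
Part (a) would make the left side equal to $\nu\,[\,|\cos(k_0\cdot y)|+O(\sqrt\eps)]$. The cosine has modulus at least $1/2$ for $y=(1,0)$ or for $y=(2,0)$. Hence (a) fails at these values of $\nu$ once $U\ge C\nu$. This is also the scale of the tips of the mean-field Mott lobes in Ref.~\cite{source}.

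Second, the point $J_0(K_0)=0$ of the tunable window is a true exception. There $k_0=(\pi/2,\pi/2)$, and for even $L$ the hopping never connects the two sublattices. Define a pseudospin $\mathbf S$ by $S_z=(N_+-N_-)/2$ and $S_+=\sum_k a_k^\dag a_{k-(\pi,\pi)}$, with the sum over the disc around $k_0$. The difference between the sublattice populations is conserved, and it generates rotations of $\mathbf S$ about the $x$ axis. Thus $\av{S_z^2}=\av{S_y^2}$ in every Gibbs state, and in its limit as $T\to0$. Since $\mathbf S^2\le N(N+2)/4$,
\be
\av{(N_+-N_-)^2}\le\tfrac12\av{N(N+2)}
\ee
for every $U>0$. Full polarization is therefore impossible in these states. The two-state picture of Ref.~\cite{source} holds, in the sense of the theorem, at every other point inside the window, and fails at this one.

\section{EXPERIMENTAL CONSIDERATIONS}

The numbers $N_\pm$ are the integrated weights of the two peaks in a band-mapped time-of-flight image. Part (a) describes individual images. Almost every shot shows a single peak, narrower than the inverse healing length, while an average over shots shows two. The polarization $M$ is essentially the order parameter whose shot-to-shot distribution was recorded in Ref.~\cite{yu}.

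For the band (\ref{band}) the unit of energy is of order $|t'|$, and Ref.~\cite{source} proposed to reach this scale by reducing $U$ with a Feshbach resonance. By Eq.~(\ref{range}), the ratio that must be small is $U/\nu|t'|$, so a high filling serves the same purpose. The potential $V_x$ is arbitrary within its bound. Weak disorder and weak inhomogeneity therefore do not break the gas into macroscopic domains.

\section{DISCUSSIONS AND CONCLUSIONS}

We have proved that interacting bosons in a two-valley band collect almost entirely in one valley, at fixed interaction and in arbitrarily large 2D lattices. The result covers incommensurate momenta, every filling, and positive temperatures. Its range of interactions is optimal up to a constant at large filling. For the shaken square lattice, it establishes a phase with tunable momentum across the window found in Ref.~\cite{source}, apart from one point where the statement is false.

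Three limitations should be noted. We have treated the static effective Hamiltonian, so heating by the drive is not included in part (b). The constant $\gamma$ depends on the band and on the accuracy $\eps$, and we have not estimated it numerically. Finally, we have proved macroscopic occupation of a small disc of momenta, and not of a single mode. Condensation into one mode is not expected in two dimensions at $T>0$ \cite{hohenberg}, and we leave it open at $T=0$.

\begin{thebibliography}{99}

\bibitem{eckardt05} A. Eckardt, C. Weiss, and M. Holthaus, Phys. Rev. Lett. \textbf{95}, 260404 (2005).
\bibitem{eckardt17} A. Eckardt, Rev. Mod. Phys. \textbf{89}, 011004 (2017).
\bibitem{source} M. Di Liberto, O. Tieleman, V. Branchina, and C. Morais Smith, Phys. Rev. A \textbf{84}, 013607 (2011), arXiv:1104.4350.
\bibitem{stanescu} T. D. Stanescu, B. Anderson, and V. Galitski, Phys. Rev. A \textbf{78}, 023616 (2008).
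\bibitem{struck} J. Struck \emph{et al.}, Science \textbf{333}, 996 (2011).
\bibitem{ozawa} H. Ozawa, R. Yamamoto, and T. Fukuhara, arXiv:2304.07930.
\bibitem{parker} C. V. Parker, L.-C. Ha, and C. Chin, Nat. Phys. \textbf{9}, 769 (2013).
\bibitem{yu} Z. Yu, C. Wu, C. Zhang, X. Li, and X. Zhou, arXiv:2507.07494.
\bibitem{zheng} W. Zheng, B. Liu, J. Miao, C. Chin, and H. Zhai, Phys. Rev. Lett. \textbf{113}, 155303 (2014).
\bibitem{janzen} P. Janzen, W.-M. Huang, and L. Mathey, arXiv:1510.00380.
\bibitem{zaletel} M. P. Zaletel, S. A. Parameswaran, A. R\"uegg, and E. Altman, Phys. Rev. B \textbf{89}, 155142 (2014).
\bibitem{yithomas} S. Yi-Thomas, D. M. Long, and J. D. Sau, arXiv:2603.15747.
\bibitem{schenck} H. Schenck, V. L. Pokrovsky, and T. Nattermann, arXiv:1308.0823.
\bibitem{openai} OpenAI, \emph{Ground-state condensation in the dilute hard-sphere gas} and \emph{Bose-Einstein condensation at positive temperature in the dilute hard-sphere gas}, preprints, github.com/openai/math (2026).
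\bibitem{yinlucas} C. Yin and A. Lucas, \emph{Robust symmetry breaking in gapless quantum magnets}, arXiv:2603.13212.
\bibitem{bck} M. Biskup, L. Chayes, and S. A. Kivelson, Ann. Henri Poincar\'e \textbf{5}, 1181 (2004).
\bibitem{crawford} N. Crawford, arXiv:1208.3149; N. Crawford and W. M. Ruszel, arXiv:2111.00241.
\bibitem{scheiderer} C. Scheiderer, Manuscripta Math. \textbf{119}, 395 (2006). For the trigonometric formulation, see also M. A. Dritschel, arXiv:1811.06005.
\bibitem{ly} E. H. Lieb and J. Yngvason, Phys. Rev. Lett. \textbf{80}, 2504 (1998).
\bibitem{hkl} R. Hardt, D. Kinderlehrer, and F.-H. Lin, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5}, 297 (1988).
\bibitem{lr} E. H. Lieb and M. B. Ruskai, J. Math. Phys. \textbf{14}, 1938 (1973).
\bibitem{widman} K.-O. Widman, Manuscripta Math. \textbf{5}, 299 (1971).
\bibitem{hohenberg} P. C. Hohenberg, Phys. Rev. \textbf{158}, 383 (1967).

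\end{thebibliography}

\end{document}
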